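\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\cX{\mathcal{X}}
\newcommand\seq{\subseteq}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title{The Jacobson radical of a small ring is nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Jacobson radical of a small ring is nilpotent. It is enough that the theory of the ring has fewer than $2^{\aleph_0}$ types in three variables. This upgrades the local nilpotency obtained by Milliet, and strengthens Cherlin's theorem on $\omega$-categorical nilrings, which asks for finitely many orbits on $5$-tuples. We also describe the quotient by the radical, and obtain a Wedderburn--Artin theorem for small rings. The same construction shows that nilrings of bounded nilexponent which are NIP$_n$ for some $n$, or NTP$_2$, are nilpotent, as predicted by d'Elb\'ee, Davoust and Tindzogho Ntsiri. The proof of nilpotency uses no model theory beyond compactness.
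\end{abstract}

\maketitle

\section{Introduction}

A structure is \textit{small} if, for every $n$, its theory has only countably many complete $n$-types without parameters. All $\omega$-categorical structures and all $\omega$-stable structures are small. So are the models of any countable complete theory with fewer than $2^{\aleph_0}$ countable models. Describing the small members of a class is therefore the first step towards Vaught's conjecture for that class.

For rings, the two classical cases have a common feature. If $R$ is $\omega$-stable, then its Jacobson radical $J(R)$ is nilpotent \cite{CR,BR}. If $R$ is $\omega$-categorical, Baldwin and Rose \cite{BR} showed that $J(R)$ is nil and asked whether it is nilpotent, and Cherlin \cite{C1,C2} proved that it is. The two proofs are unrelated: the first uses a chain condition and the second counts orbits. Milliet \cite{M2} took up the study of small rings, and proved that $J(R)$ is \textit{locally} nilpotent. This leaves the following problem.

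\begin{question}\label{q:main}
Is the Jacobson radical of a small ring nilpotent?
\end{question}

To our knowledge, the strongest result deriving nilpotency of a nilring from a count of types is still the sharp form of Cherlin's theorem, which we quote as it is reported in \cite{dE}.

\begin{fact}[Cherlin, 1980]\label{fact:cherlin}
A nilring $N$ of bounded nilexponent is nilpotent as soon as $\mathrm{Aut}(N)$ has finitely many orbits on $5$-tuples. If $N$ is commutative, triples are enough.
\end{fact}

We answer Question \ref{q:main} positively. In doing so we replace ``finitely many'' by ``fewer than continuum many'', and $5$ by $3$, with no commutativity assumption.

\begin{theorem*}
Let $R$ be a ring whose theory has fewer than $2^{\aleph_0}$ complete $3$-types. Then $J(R)$ is nilpotent, and
\[R/J(R)\cong R_0\times M_{k_1}(D_1)\times\cdots\times M_{k_s}(D_s),\]
where $s\geq 0$, the $D_i$ are infinite division rings interpretable in $R$, and $R_0$ is a subdirect product of finite matrix rings over fields, of bounded cardinality.
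\end{theorem*}

The method comes from d'Elb\'ee's proof \cite{dE} that $\omega$-categorical $3$-Engel Lie algebras of characteristic $5$ are nilpotent, itself modelled on Cherlin's work. There, an identity turns a long nonzero product into a chain which is coded by two sums of monomials. Two families of existential formulas $\phi_k,\psi_k$ follow the chain from opposite sides and determine its length. This gives infinitely many types.

Two things must be added. The first is an identity which can stand in for commutativity in an arbitrary nilring. We show that, modulo a definable nilpotent ideal, there are many elements $x$ such that
\[zx^r+xzx^{r-1}+\cdots+x^rz=0\]
for all $z$ in a suitable ideal, while every product containing $r+1$ factors $x$ vanishes. This lets us move one factor $x$ to either end of a long product. The second is a finer invariant, as a length can only separate countably many types. We code an arbitrary integer matrix $T$ instead of a chain, and our formulas test whether a vector lies in the image of $Q_k(T)$, for pairwise comaximal polynomials $Q_k$. The answers can be prescribed independently.

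Recently, d'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} proved that NIP and NIP$_2$ nilrings of bounded nilexponent are nilpotent, and predicted the same for NTP$_2$ and for every NIP$_n$ \cite[Section 1.2]{DDT}. Our construction confirms this.

\begin{corollary*}
A nilring of bounded nilexponent which is NTP$_2$, or NIP$_n$ for some $n\geq 1$, is nilpotent.
\end{corollary*}

\subsection*{Notations and conventions}
Rings are associative and need not have a unit. For a ring $N$, we write $N^1$ for the multiplicative monoid $N\cup\set{1}$, where $1$ is a new identity element, and we set $a^0=1$. A ring has \textit{bounded nilexponent} if it satisfies an identity $x^n=0$. Types are complete and without parameters, and \textit{$0$-definable} means definable without parameters in the language of rings. We say that a ring has \textit{few $3$-types} if its theory has fewer than $2^{\aleph_0}$ types in three variables. All our hypotheses pass to reducts, so the results apply to rings with extra structure.

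\section{Extended introduction}

This section places Question \ref{q:main} among the known results and reduces it to a statement on nilrings of bounded nilexponent. We first list what we use without proof.

\begin{fact}\label{fact:literature}
Items (1) to (4) are classical, see \cite{H}.
\begin{enumerate}
\item $J(R)$ is the intersection of the right primitive ideals of $R$. It is defined by the formula $\forall y\,\exists z\ (xy+z-xyz=0)$ and contains every nil ideal. If $u=uj$ with $j\in J(R)$, then $u=0$.
\item (Density) A right primitive ring is a dense ring of linear transformations, acting on the right, of a vector space over a division ring $D$. If the dimension $k$ is finite, the ring is isomorphic to $M_k(D)$.
\item (Jacobson) A division ring satisfying an identity $x^{e+1}=x$ with $e\geq 1$ is commutative, and hence has at most $e+1$ elements.
\item (Kaplansky) A division ring satisfying a polynomial identity is finite-dimensional over its centre.
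\item (Wagner \cite{W}) An infinite small field is algebraically closed.
\item (Milliet \cite{M1}) A small division ring of positive characteristic is commutative.
\end{enumerate}
\end{fact}

Only item (1) is needed to answer Question \ref{q:main}.

\subsection{Uniformity}
The next lemma is a standard kind of argument for small structures (compare \cite{W,M2}). We give the proof in order to keep track of the number of variables.

\begin{lemma}\label{lm:uniform}
Let $R$ be a ring with few $3$-types. There is $n\geq 1$ such that $a^n\in a^{n+1}R$ and $a^n\in Ra^{n+1}$ for all $a\in R$. In particular, $a^n=0$ for all $a\in J(R)$.
\end{lemma}
\begin{proof}
The condition $a^n\in a^{n+1}R$ persists when $n$ increases. Suppose that no $n$ works for all $a$. By compactness, some elementary extension $R^*$ contains an element $a$ with $a^n\notin a^{n+1}R^*$ for all $n\geq1$. For a sequence $\epsilon=(\epsilon_i)_{i\geq 1}$ of zeros and ones, consider the conditions
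\[x-\sum_{i=1}^m\epsilon_ia^{2i}\in a^{2m+1}R^*\qquad(m\geq 1).\]
The first $l$ of them are satisfied by $x=\sum_{i=1}^l\epsilon_ia^{2i}$. If $\epsilon$ and $\epsilon'$ first differ at $m$, a common solution of their $m$-th conditions would give $a^{2m}\in a^{2m+1}R^*$. We obtain $2^{\aleph_0}$ types of pairs $(a,x)$, a contradiction. The other side is symmetric. Finally, if $a\in J(R)$ and $a^n=a^n(ab)$, then $a^n=0$ by Fact \ref{fact:literature}(1).
\end{proof}

\subsection{Local and global nilpotency}
A ring of bounded nilexponent is locally nilpotent. It is even nilpotent if it is an algebra over a field of characteristic $0$, by the Dubnov--Ivanov--Nagata--Higman theorem. In characteristic $p$ this fails: the ideal generated by the variables in $\F_p[X_1,X_2,\ldots]/(X_1^2,X_2^2,\ldots)$ satisfies $x^p=0$ and is not nilpotent. By Lemma \ref{lm:uniform}, Question \ref{q:main} asks whether a non-nilpotent ring of bounded nilexponent can be small.

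\subsection{Conclusion}
The table lists hypotheses under which a ring of bounded nilexponent is nilpotent. Smallness implies none of the others. For instance, the atomless Boolean ring is small and has both the strict order property and the independence property.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Hypothesis & Source\\
\hline
no strict order property & \cite{B}, see \cite[Section 1.3]{DDT}\\
finitely many orbits on $5$-tuples & \cite{C1,C2}\\
NIP, NIP$_2$ & \cite{DDT}\\
small, or few $3$-types & Theorem \ref{thm:radical}\\
NIP$_n$ for some $n$, NTP$_2$ & Corollary \ref{cor:nipn}\\
\hline
\end{tabular}
\end{center}

Milliet's local results in \cite{M2} hold in the wider class of \textit{weakly small} rings, where one only counts $1$-types over finite subsets of the given ring. We make no claim about that class.

\section{Solution for small rings}

\subsection{Notations}
Let $N$ be a ring. We call a subset $S\seq N$ \textit{negligible} if the ideal it generates is nilpotent. Equivalently, there is $m\geq 1$ such that
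\[s_1c_1s_2c_2\cdots c_{m-1}s_m=0\quad\text{for all }s_i\in S,\ c_i\in N^1.\]
If $K$ is a nilpotent ideal, then $S$ is negligible in $N$ if and only if its image is negligible in $N/K$.

An element $a$ is of \textit{second order} if $aN^1a=\set{0}$. A product in which such an element occurs twice is zero. For $d\geq 1$, let
\[\sigma_d(x_1,\ldots,x_d)=\sum_{\pi\in\mathfrak S_d}x_{\pi(1)}\cdots x_{\pi(d)}.\]

\subsection{Generalities for nilrings of bounded nilexponent}
Both parts of the following lemma are known. Part (1) is the usual linearisation. Part (2) is \cite[Lemma 6]{C2}, and is also central to \cite{DDT}.

\begin{lemma}\label{lm:classical}
Let $N$ be a ring satisfying $x^e=0$, with $e\geq 2$.
\begin{enumerate}
\item $N$ satisfies the identity $\sigma_e=0$.
\item For every $a\in N$, the element $a^{e-1}$ is of second order.
\end{enumerate}
\end{lemma}
\begin{proof}
By inclusion-exclusion,
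\[\sigma_e(x_1,\ldots,x_e)=\sum_{\emptyset\neq F\seq\set{1,\ldots,e}}(-1)^{e-|F|}\Big(\sum_{i\in F}x_i\Big)^e,\]
which gives (1). For (2), first note that $a^{2e-2}=0$. Let $c\in N$, and put $b=a^{e-1}c$ and $u=a^{e-1}ca^{e-1}$. As $ab=0$,
\[0=(a+b)^e=\sum_{j=1}^eb^ja^{e-j}=u+uh,\qquad\text{where }h=\sum_{j=2}^ecb^{j-2}a^{e-j}\in N.\]
Hence $u=u(-h)=u(-h)^e=0$.
\end{proof}

Outside the $\omega$-categorical setting, the ideal generated by a definable set need not be definable. The usual remedy is a definable envelope.

\begin{lemma}\label{lm:envelope}
A negligible $0$-definable subset $S$ of a ring $N$ is contained in a nilpotent $0$-definable ideal.
\end{lemma}
\begin{proof}
Let $m$ witness that $S$ is negligible. For $i=1,\ldots,m$ in turn, let $K_i$ be the set of $a\in N$ such that $a_1c_1a_2\cdots c_{m-1}a_m=0$ whenever $c_1,\ldots,c_{m-1}\in N^1$ and
\[a_j\in K_j\ \text{ for }j<i,\qquad a_i=a,\qquad a_j\in S\ \text{ for }j>i.\]
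Each $K_i$ is a $0$-definable ideal. We have $S\seq K_1$ by the choice of $m$, and $S\seq K_{i+1}$ by the definition of $K_i$. The definition of $K_m$ gives $K_1\cdots K_m=0$. So $K_1\cap\cdots\cap K_m$ is as required.
\end{proof}

We can now produce the identity announced in the introduction.

\begin{lemma}\label{lm:identity}
Let $N_0$ be a non-nilpotent ring of bounded nilexponent. There are a quotient $N$ of $N_0$ by a $0$-definable nilpotent ideal, an ideal $I$ of $N$, a subset $\cX\seq I$ and an integer $r\geq 1$ such that:
\begin{enumerate}[label=(\alph*)]
\item for $x\in\cX$, every product of elements of $N$ having at least $r+1$ factors equal to $x$ is zero;
\item $\sum_{j=0}^rx^jzx^{r-j}=0$ for all $x\in\cX$ and $z\in I$;
\item the set $\set{x^r\mid x\in\cX}$ is not negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\geq1$ be least such that $\set{a^e\mid a\in N_0}$ is negligible. As $N_0$ is not nilpotent, $e\geq 2$. By Lemma \ref{lm:envelope}, this set lies in a nilpotent $0$-definable ideal. Let $N_1$ be the quotient. Then $N_1$ satisfies $x^e=0$, and its $(e-1)$-th powers form a non-negligible set. By Lemma \ref{lm:classical}(2), the $0$-definable set $S_1$ of second order elements of $N_1$ is not negligible. Note that $S_1$ is closed under left and right multiplication by elements of $N_1$.

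Let $d\geq1$ be least such that the set of values of $\sigma_d$ on $S_1$ is negligible. It exists by Lemma \ref{lm:classical}(1), and $d\geq 2$ because $\sigma_1(x)=x$. Put $r=d-1$. By Lemma \ref{lm:envelope}, these values lie in a nilpotent $0$-definable ideal of $N_1$. Let $N$ be the quotient and let $S$ be the image of $S_1$. The kernel of $N_0\to N$ is nilpotent and $0$-definable.

The elements of $S$ are of second order, and the additive subgroup $I$ generated by $S$ is an ideal. By multilinearity, $\sigma_{r+1}$ vanishes on $I$. By minimality of $d$, the set of values of $\sigma_r$ on $S$ is not negligible. We set
\[\cX=\set{s_1+\cdots+s_r\mid s_1,\ldots,s_r\in S}.\]
Let $x=s_1+\cdots+s_r\in\cX$. When we expand a product involving $x$, each term in which some index is used twice vanishes. This gives (a), as well as the equalities
\[x^r=\sigma_r(s_1,\ldots,s_r),\qquad\sum_{j=0}^rx^jzx^{r-j}=\sigma_{r+1}(s_1,\ldots,s_r,z).\]
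These yield (c) and (b) respectively.
\end{proof}

\subsection{Preparation}
Throughout this subsection, $N,I,\cX,r$ are as in Lemma \ref{lm:identity}. A \textit{frame of length $m$} is a choice of $x_0,\ldots,x_{m+1}\in\cX$ and $c_0,\ldots,c_{m+1}\in N^1$. Its \textit{value} is
\[t=x_0^rc_0\,x_1^rc_1\cdots x_{m+1}^rc_{m+1}.\]
By Lemma \ref{lm:identity}(c), there are arbitrarily long nonzero products of this shape. Cutting one into pieces, we get:
\begin{equation}\tag{$\star$}
\text{for all $m,n\geq 1$, there are $n$ frames of length $m$ whose values satisfy $t_1\cdots t_n\neq 0$.}
\end{equation}

Given a frame and $1\leq i\leq m$, write $t=p_ix_i^rq_i$, where
\[p_i=x_0^rc_0\cdots x_{i-1}^rc_{i-1},\qquad q_i=c_i\,x_{i+1}^rc_{i+1}\cdots x_{m+1}^rc_{m+1}.\]
Both $p_i$ and $q_i$ belong to $I$, thanks to the factors $x_0$ and $x_{m+1}$. For $z\in N^1$, we define
\[\lambda_i(z)=-\sum_{j=1}^rx_i^{j-1}\,zp_i\,x_i^{r-j}q_i,\qquad\rho_i=-\sum_{j=0}^{r-1}p_i\,x_i^j\,q_i\,x_i^{r-1-j}.\]

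\begin{lemma}\label{lm:dual}
For $1\leq i,l\leq m$ and $z\in N^1$, we have
\[x_l\lambda_i(z)=\delta_{il}\,zt\qquad\text{and}\qquad\rho_ix_l=\delta_{il}\,t,\]
where $\delta_{il}$ is the Kronecker symbol.
\end{lemma}
\begin{proof}
If $l\neq i$, then $x_l^r$ occurs in $p_i$ or in $q_i$. Each term of $x_l\lambda_i(z)$ and of $\rho_ix_l$ then has at least $r+1$ factors $x_l$, and vanishes by Lemma \ref{lm:identity}(a). For $l=i$, we apply Lemma \ref{lm:identity}(b) to the elements $zp_i$ and $q_i$ of $I$:
\begin{align*}
x_i\lambda_i(z)&=-\Big(\sum_{j=1}^rx_i^j(zp_i)x_i^{r-j}\Big)q_i=zp_ix_i^rq_i=zt,\\
\rho_ix_i&=-p_i\Big(\sum_{j=0}^{r-1}x_i^jq_ix_i^{r-j}\Big)=p_ix_i^rq_i=t.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lm:units}
For each $m\geq 1$ there are elements $s,t$ and $w_i,x_i,y_i,z_i$ $(1\leq i\leq m)$ of $N$ such that
\[z_iw_j=\delta_{ij}\,s,\qquad x_iy_j=\delta_{ij}\,t,\qquad st\neq 0.\]
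\end{lemma}
\begin{proof}
By $(\star)$, there are two frames of length $m$ whose values $s,t$ satisfy $st\neq 0$. Let $w_i$ and $z_i$ be the elements $x_i$ and $\rho_i$ of the first frame. Let $x_i$ and $y_i$ be the elements $x_i$ and $\lambda_i(1)$ of the second. Now apply Lemma \ref{lm:dual}.
\end{proof}

It follows that two elements of $N$ can simulate any integer matrix, whatever its size.

\begin{lemma}\label{lm:matrix}
Let $M$ be a free abelian group of finite rank $m\geq1$, let $M^*=\mathrm{Hom}(M,\Z)$ and let $T$ be an endomorphism of $M$. There are $a,b,g\in N$ with $g\neq0$, and additive maps $y:M\to N$ and $z:M^*\to N$, such that for all $\nu\in M$ and $\mu\in M^*$:
\begin{enumerate}
\item $b\,y(\nu)=a\,y(T\nu)$,
\item $z(\mu)\,b=z(\mu T)\,a$,
\item $z(\mu)\,a\,y(\nu)=\mu(\nu)\,g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a basis, so that $\nu$ is a column, $\mu$ is a row and $T=(T_{ij})$. With the elements of Lemma \ref{lm:units}, put $g=st$ and
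\[a=\sum_iw_ix_i,\qquad b=\sum_{i,j}T_{ij}\,w_ix_j,\qquad y(\nu)=\sum_j\nu_jy_j,\qquad z(\mu)=\sum_i\mu_iz_i.\]
Both sides of (1) equal $\sum_{i,j}T_{ij}\nu_j\,w_it$. Both sides of (2) equal $\sum_{i,j}\mu_iT_{ij}\,sx_j$. The left side of (3) equals $\sum_i\mu_i\nu_i\,st$.
\end{proof}

\subsection{First-order expressibility}
Define polynomials in $\Z[X]$ by
\[Q_0=X,\qquad Q_k=1+Q_0Q_1\cdots Q_{k-1}\quad(k\geq 1).\]
They are monic of positive degree, and $Q_l$ is invertible modulo $Q_k$ whenever $l\neq k$. Given $k$, write $Q_k=\sum_{i=0}^d\alpha_iX^i$. We define two existential formulas in the free variables $a,b,c$:
\begin{align*}
\phi_k(a,b,c)&=\exists v_0,\ldots,v_d\ \Big(\bigwedge_{i<d}bv_i=av_{i+1}\ \wedge\ c=\sum_{i=0}^d\alpha_i\,av_i\Big),\\
\psi_k(a,b,c)&=\exists u_0,\ldots,u_d\ \Big(\bigwedge_{i<d}u_ib=u_{i+1}a\ \wedge\ \sum_{i=0}^d\alpha_i\,u_ia=0\ \wedge\ u_0c\neq 0\Big).
\end{align*}

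\begin{lemma}\label{lm:inconsistent}
For each $k$, the formula $\phi_k\wedge\psi_k$ is not realised in any ring.
\end{lemma}
\begin{proof}
Suppose that $(a,b,c)$ realises it, with witnesses $v_0,\ldots,v_d$ and $u_0,\ldots,u_d$. For $i,j<d$ we have
\[u_iav_{j+1}=u_ibv_j=u_{i+1}av_j.\]
Repeating this gives $u_0av_i=u_iav_0$ for all $i\leq d$. Therefore
\[u_0c=\sum_{i=0}^d\alpha_i\,u_0av_i=\Big(\sum_{i=0}^d\alpha_i\,u_ia\Big)v_0=0,\]
which contradicts $\psi_k$.
\end{proof}

\begin{remark}
The two opposite chains and the telescoping argument are those of \cite{dE}. What differs is the condition imposed on each chain by $Q_k$. Lemma \ref{lm:inconsistent} can also be read as an instance of the easy half of Herzog's criterion for dual positive primitive formulas \cite{Hz}.
\end{remark}

\begin{lemma}\label{lm:consistent}
Let $N$ be as in Lemma \ref{lm:identity}, let $n\geq 1$ and let $E\seq\set{0,\ldots,n-1}$. Then the formula
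\[\bigwedge_{k\in E}\phi_k\ \wedge\bigwedge_{k<n,\ k\notin E}\psi_k\]
is realised in $N$.
\end{lemma}
\begin{proof}
The group $M=\Z[X]/(Q_0\cdots Q_{n-1})$ is free abelian of finite rank. Let $T$ be multiplication by $X$, and let $a,b,g,y,z$ be given by Lemma \ref{lm:matrix}. Let $\nu\in M$ be the class of $\prod_{k\in E}Q_k$, and put $c=a\,y(\nu)$. Fix $k<n$ and write $Q_k=\sum_{i=0}^d\alpha_iX^i$.

\noindent\textbf{Step 1.} Suppose that $k\in E$. Then $\nu=Q_k(T)\nu'$ for some $\nu'\in M$. Put $v_i=y(T^i\nu')$. By Lemma \ref{lm:matrix}(1), $bv_i=av_{i+1}$. Moreover,
\[\sum_i\alpha_i\,av_i=a\,y(Q_k(T)\nu')=c.\]
So $\phi_k(a,b,c)$ holds.

\noindent\textbf{Step 2.} Suppose that $k\notin E$. Let $\pi:M\to\Z[X]/(Q_k)$ be the natural ring homomorphism. Then $\pi(\nu)$ is invertible, being a product of invertible elements. For $f\in M$, let $\mu(f)\in\Z$ be the first coordinate of $\pi(\nu)^{-1}\pi(f)$ in the basis $1,X,\ldots,X^{d-1}$. Then $\mu\in M^*$, $\mu(\nu)=1$ and $\mu\,Q_k(T)=0$. Put $u_i=z(\mu T^i)$. By Lemma \ref{lm:matrix}(2) and (3), we have $u_ib=u_{i+1}a$ and
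\[\sum_i\alpha_i\,u_ia=z(\mu\,Q_k(T))\,a=0,\qquad u_0c=z(\mu)\,a\,y(\nu)=g\neq 0.\]
So $\psi_k(a,b,c)$ holds.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:radical}
If $R$ is a ring with few $3$-types, then $J(R)$ is nilpotent. In particular, the Jacobson radical of a small ring is nilpotent, and every small nilring is nilpotent.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:uniform}, $J(R)$ has bounded nilexponent. Suppose that it is not nilpotent, and let $N=J(R)/K$ be given by Lemma \ref{lm:identity}. Both $J(R)$ and $K$ are $0$-definable in $R$. So for each formula $\theta(a,b,c)$, there is a formula $\theta^*(a,b,c)$ without parameters which says in $R$ that $a,b,c\in J(R)$ and that their images satisfy $\theta$ in $N$. For $E\seq\N$, let
\[\Sigma_E=\set{\phi_k^*\mid k\in E}\cup\set{\psi_k^*\mid k\notin E}.\]
By Lemma \ref{lm:consistent}, $\Sigma_E$ is finitely satisfiable in $R$, so it extends to a $3$-type. By Lemma \ref{lm:inconsistent}, distinct sets $E$ give distinct types. Hence there are $2^{\aleph_0}$ types in three variables, a contradiction. If $R$ is a nilring, then $R=J(R)$.
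\end{proof}

In particular, the commutative bound in Fact \ref{fact:cherlin} holds for all rings.

\begin{corollary}
If $\mathrm{Aut}(R)$ has finitely many orbits on $R\times R\times R$, then $J(R)$ is nilpotent.
\end{corollary}
\begin{proof}
A $0$-definable set of triples is a union of orbits. So there are finitely many such sets, and hence finitely many $3$-types.
\end{proof}

Recall that a formula $\theta(x;\bar y)$ has \textit{TP$_2$} if for every $m$ there are parameters $(\bar b_{j,i})_{1\leq j,i\leq m}$ with two properties: for each $j$, the formulas $\theta(x;\bar b_{j,i})$ are pairwise inconsistent; and for each map $f$ from $\set{1,\ldots,m}$ to itself, $\bigwedge_j\theta(x;\bar b_{j,f(j)})$ is consistent. A formula $\theta(x;\bar y_1,\ldots,\bar y_n)$ has \textit{IP$_n$} if for every $m$ there are parameters $\bar b_{k,i}$ and elements $a_E$, for $E\seq\set{1,\ldots,m}^n$, such that $\theta(a_E;\bar b_{1,j_1},\ldots,\bar b_{n,j_n})$ holds exactly when $(j_1,\ldots,j_n)\in E$. A structure is NTP$_2$ (respectively NIP$_n$) if no formula has TP$_2$ (respectively IP$_n$).

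\begin{corollary}\label{cor:nipn}
A nilring of bounded nilexponent which is NTP$_2$, or NIP$_n$ for some $n\geq 1$, is nilpotent.
\end{corollary}
\begin{proof}
Suppose that the ring is not nilpotent, and let $N$ be the quotient given by Lemma \ref{lm:identity}. Formulas of $N$ pull back to the original ring. So it is enough to find in $N$ a formula with TP$_2$ and, for each $n$, a formula with IP$_n$.

For TP$_2$, take the formula $xy=y'$ and, with the elements of Lemma \ref{lm:units}, the parameters $\bar b_{j,i}=(y_j,w_it)$. The elements $w_it$ are pairwise distinct, because $z_lw_it=\delta_{li}\,st$. This gives the required inconsistency. For any map $f$, the element $x=\sum_lw_{f(l)}x_l$ satisfies $xy_j=w_{f(j)}t$ for all $j$.

For IP$_n$, use $(\star)$ to choose $n$ frames of length $m$ with $t_1\cdots t_n\neq 0$. Write $x_{k,i},p_{k,i},q_{k,i},\lambda_{k,i}$ for the data of the $k$-th frame, and put $\bar b_{k,i}=(x_{k,i},p_{k,i},q_{k,i})$. By the definition of the maps $\lambda_{k,i}$, there is a ring term $\tau$, depending only on $r$ and $n$, such that
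\[\tau(\bar b_{1,j_1},\ldots,\bar b_{n,j_n})=\lambda_{n,j_n}\big(\cdots\lambda_{2,j_2}(\lambda_{1,j_1}(1))\cdots\big).\]
Applying Lemma \ref{lm:dual} to the frames $n,n-1,\ldots,1$ in turn, we get
\[x_{1,i_1}\cdots x_{n,i_n}\cdot\tau(\bar b_{1,j_1},\ldots,\bar b_{n,j_n})=\delta_{i_1j_1}\cdots\delta_{i_nj_n}\,t_1\cdots t_n.\]
So the elements $a_E=\sum_{(i_1,\ldots,i_n)\in E}x_{1,i_1}\cdots x_{n,i_n}$ show that the formula $x\cdot\tau(\bar y_1,\ldots,\bar y_n)\neq 0$ has IP$_n$.
\end{proof}

\section{The quotient by the radical}

It remains to describe $R/J(R)$. Milliet \cite{M2} obtained a decomposition into matrix rings locally, that is, for the algebraic closure of a finite set. A global statement has to allow for an extra factor, since infinite Boolean rings can be small (see \cite{MR} for the reduced $\omega$-categorical rings).

\subsection{Preparation}
We fix a ring $R$ with few $3$-types, and $n$ as in Lemma \ref{lm:uniform}. Primitive means right primitive. The next two lemmas are standard consequences of the conclusion of Lemma \ref{lm:uniform}.

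\begin{lemma}\label{lm:primitive}
Let $P$ be a primitive ideal of $R$. Then $R/P\cong M_k(D)$ for a division ring $D$ and some $k\leq n$. If $I_1,\ldots,I_l$ are ideals not contained in $P$, then $I_1\cap\cdots\cap I_l$ maps onto $R/P$.
\end{lemma}
\begin{proof}
Suppose that the vector space of Fact \ref{fact:literature}(2) contains independent vectors $v_0,\ldots,v_n$. By density, there is $a\in R$ with $v_ia=v_{i+1}$ for $i<n$ and $v_na=0$. Then $v_0a^{n+1}=0\neq v_0a^n$, which contradicts $a^n\in a^{n+1}R$. This proves the first assertion. Now $R/P$ is simple and has a unit. So each $I_j$ maps onto $R/P$, and so does the product $I_1\cdots I_l$, which lies in the intersection.
\end{proof}

In particular, primitive ideals are maximal, so none contains another.

\begin{lemma}\label{lm:idempotents}
Let $P_1,\ldots,P_m$ be distinct primitive ideals. There are pairwise orthogonal idempotents $e_1,\ldots,e_m\in R$ with $e_i\equiv\delta_{ij}$ modulo $P_j$.
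\end{lemma}
\begin{proof}
Suppose that $e_1,\ldots,e_{i-1}$ have been found, and let $f$ be their sum. By Lemma \ref{lm:primitive}, there is $a\in R$ with $a\equiv\delta_{ij}$ modulo $P_j$ for all $j$. Replacing $a$ by $a-fa-af+faf$, we may assume that $fa=af=0$. Iterating the relations of Lemma \ref{lm:uniform}, we find $b,b'\in R$ with $a^n=a^{2n}b=b'a^{2n}$. Put
\[e_i=b'a^{2n}b=a^nb=b'a^n.\]
Then $e_i^2=b'a^na^nb=e_i$ and $fe_i=e_if=0$, so $e_i$ is orthogonal to $e_1,\ldots,e_{i-1}$. The congruences follow from $e_i\in aR$ and $a^ne_i=a^n$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:structure}
Let $R$ be a ring with few $3$-types. Then
\[R/J(R)\cong R_0\times M_{k_1}(D_1)\times\cdots\times M_{k_s}(D_s),\]
where $s\geq0$, the $D_i$ are infinite division rings interpretable in $R$ with parameters, and $R_0$ is a (possibly trivial) subdirect product of finite matrix rings over fields, of bounded cardinality.
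\end{theorem}
\begin{proof}
We first bound the size of almost all primitive quotients.

\begin{claim}
There is $h\in\N$ such that only finitely many primitive ideals $P$ satisfy $|R/P|>h$.
\end{claim}
\begin{proof}
Suppose not, and fix $m\geq1$. By Lemma \ref{lm:primitive}, there are distinct primitive ideals $P_1,\ldots,P_m$ such that each $R/P_i$ is a matrix ring over a division ring $\Delta_i$ with more than $m!+1$ elements. By Fact \ref{fact:literature}(3), there is a nonzero $\beta_i\in\Delta_i$ with $\beta_i^{m!}\neq 1$. So $\beta_i,\beta_i^2,\ldots,\beta_i^m$ are distinct. Identify $\beta_i$ with the diagonal matrix $\mathrm{diag}(\beta_i,\ldots,\beta_i)\in R/P_i$, and lift it to $a_i\in R$. With the idempotents of Lemma \ref{lm:idempotents}, put
\[a=\sum_{i=1}^me_ia_ie_i,\qquad b=\sum_{i=1}^me_ia^i.\]
The element $a$ commutes with each $e_i$, hence with $b$. Modulo $P_i$ we have $a\equiv\beta_i$ and $b-a^k\equiv\beta_i^i-\beta_i^k$. For $1\leq k\leq m$, the latter is zero if $k=i$ and invertible otherwise.

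Given $E\seq\set{1,\ldots,m}$, let $c=a\prod_{k\in E}(b-a^k)$. If $k\in E$, then $c\in(b-a^k)R$. If $k\in\set{1,\ldots,m}\setminus E$, then $c$ is invertible modulo $P_k$ while $(b-a^k)R\seq P_k$, so $c\notin(b-a^k)R$. As $m$ is arbitrary, the truth values of the formulas
\[\exists v\ \big(c=(b-a^k)v\big)\qquad(k\geq1)\]
in the variables $a,b,c$ can be prescribed independently. This gives $2^{\aleph_0}$ types in three variables, a contradiction.
\end{proof}

After increasing $h$, the primitive ideals $P$ with $|R/P|>h$ are exactly those with infinite quotient. Call them $P_1,\ldots,P_s$, and write $R/P_i\cong M_{k_i}(D_i)$. Let $H$ be the intersection of the other primitive ideals, with $H=R$ if there are none, and put $R_0=R/H$. Finite division rings are fields, so $R_0$ has the required form.

In a ring with at most $h$ elements, every $h!$-th power is idempotent. So $R_0$ satisfies the identity $x^{h!}=x^{2\cdot h!}$. By Fact \ref{fact:literature}(3), no $D_i$ satisfies it, so $H\not\seq P_i$. The natural map
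\[R\longrightarrow R_0\times R/P_1\times\cdots\times R/P_s\]
has kernel $J(R)$. By Lemma \ref{lm:primitive}, its image contains each factor $R/P_i$. As the image also projects onto $R_0$, the map is surjective. Finally, $D_i\cong e(R/J(R))e$, where $e$ is a diagonal matrix unit of $M_{k_i}(D_i)$. So $D_i$ is interpretable in $R$.
\end{proof}

Theorems \ref{thm:radical} and \ref{thm:structure} together give the theorem stated in the introduction. Combining them with the results of Wagner and Milliet, we can say more.

\begin{corollary}
Let $R$ be a small ring which has positive characteristic or satisfies a monic polynomial identity. Then the $D_i$ of Theorem \ref{thm:structure} are algebraically closed fields. Moreover, every small ring of positive characteristic satisfies a monic polynomial identity.
\end{corollary}
\begin{proof}
Smallness is preserved by naming finitely many parameters and by interpretation, so each $D_i$ is small. In positive characteristic, apply Fact \ref{fact:literature}(6) and (5). If $R$ satisfies a monic polynomial identity, then $D_i$ is finite-dimensional over its centre by Fact \ref{fact:literature}(4). The centre is then infinite, hence algebraically closed, hence equal to $D_i$.

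In positive characteristic, $R/J(R)$ is therefore a subdirect product of matrix rings of size at most $n$ over fields. So it satisfies the standard identity $f=0$ of degree $n^2+1$. By Theorem \ref{thm:radical}, $J(R)^l=0$ for some $l$, and $R$ satisfies $f^l=0$.
\end{proof}

\end{document}
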